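\documentclass[journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite,url}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof for Sparse and Balanced MDS Codes\\ over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generator matrix of a Maximum Distance Separable (MDS) code is sparse if its rows have minimum weight, and balanced if its column weights differ by at most one. Chen and Zhang showed that an $[n,k]_q$ MDS code with such a matrix exists for all $q\geq n$, when $n\leq 2k$ and $k$ is even or $n\leq 2k-1$ and $k$ is odd. We give a short, self-contained proof, based on one induction that realizes prescribed column weights. It shows that in this range every MDS code, over any field, has a sparse and balanced generator matrix.
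\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} positions of the nonzero entries of a generator matrix govern the cost of encoding in sensor networks and in distributed storage \cite{Dau2013,HLH16a}. The weight of a row is the number of code symbols affected by one message symbol, and the weight of a column is the number of message symbols needed to compute one code symbol. For an $[n,k]$ MDS code, one therefore looks for a \emph{sparse and balanced generator matrix} (SBGM), in which each row has the minimum weight $n-k+1$ and the column weights differ by at most one.

Dau, Song, Dong and Yuen \cite{Dau2013} posed this problem and found $[n,k]_q$ MDS codes with an SBGM for $q>\binom{n-1}{k-1}$. Halbawi, Liu and Hassibi \cite{HLH16a,HLH16b} treated cyclic Reed--Solomon codes with $q=n+1$, and Song and Cai \cite{SongCai} covered all $q\geq n+\lceil k(k-1)/n\rceil$. For rates of at least about one half, Chen and Zhang brought the field size down to $n$.

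\begin{theorem}[\cite{ChenZhang}]\label{thm:CZ}
Let $3\leq k\leq n$, with $n\leq 2k$ for even $k$ and $n\leq 2k-1$ for odd $k$. Then an $[n,k]_q$ MDS code with an SBGM exists for every prime power $q\geq n$.
\end{theorem}

Their proof factors a determinant along a binary tree attached to the zero pattern. It then balances the pattern with four algorithms, which are selected by the size of $2k-n$ and written out for even $k$. The purpose of this paper is to give a simpler proof.

\subsection{Related Work}

The GM-MDS theorem, conjectured in \cite{DauSY14} and proved in \cite{Lovett,YildizHassibi}, describes the zero patterns that generator matrices of MDS codes can have. It requires $q\geq n+k-1$, so it does not yield Theorem~\ref{thm:CZ}. Greaves and Syatriadi \cite[Theorem~2.5]{GreavesS} showed that $q\geq n$ suffices for patterns containing a full triangle of zeros. Such a pattern has a column of weight one, so it is rarely balanced.

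We use several ideas from earlier work. Dividing the rows into two halves, each with a large set of common zeros, is the approach of Chen and Zhang \cite{ChenZhang}; a $4\times7$ instance appears in \cite{GreavesS}. Each of our halves is triangular in the sense of \cite{GreavesS}. The band pattern from which we start is also the starting point of \cite{Dau2013}. Our induction follows the familiar greedy proof of the Gale--Ryser theorem \cite{Gale,Ryser}. No result of these papers is needed in the proof.

\subsection{Our Contribution}

We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $3\leq k\leq n$, with $n\leq 2k$ for even $k$ and $n\leq 2k-1$ for odd $k$. Then every linear $[n,k]$ MDS code, over any field, has an SBGM.
\end{theorem}

Theorem~\ref{thm:CZ} follows by taking a Reed--Solomon code. Extended Reed--Solomon codes \cite[Ch.~11]{MS} also give $q=n-1$, a case left open in \cite{ChenZhang}. We have consulted only the arXiv version of that paper. To our recollection its later journal version reaches $q=n-1$, so we claim no novelty for this field size.

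The simplification comes from choosing the column weights first and the supports afterwards. Lemma~\ref{lem:weights} realizes any list of column weights that fits under a staircase, so it remains only to divide a balanced list between the two halves. We let the halves be mirror images of each other, which forces each to receive the correct total. No determinant is computed and no entries are swapped.

\subsection{Organization}

Section~\ref{sec:pre} fixes the notation and proves two lemmas on sparse generator matrices. Section~\ref{sec:con} proves Theorem~\ref{thm:main}, and Section~\ref{sec:end} concludes the paper.

\section{Sparse Generator Matrices of MDS Codes}\label{sec:pre}

\subsection{Notations and Definitions}

We write $[a,b]=\{a,a+1,\ldots,b\}$ and $[b]=[1,b]$. All codes are linear. The \emph{support} of a vector is the set of its nonzero coordinates, and its \emph{weight} is the size of the support. An $[n,k]$ code $\cC$ is \emph{MDS} if its minimum distance is $d=n-k+1$, or equivalently if any $k$ columns of a generator matrix are independent. A generator matrix is \emph{sparse} if all rows have weight $d$. It is \emph{balanced} if any two column weights differ by at most one. In an SBGM, every column thus has weight $\lfloor kd/n\rfloor$ or $\lceil kd/n\rceil$.

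Let $\cC$ be MDS, and let $X\subseteq[n]$ with $|X|\geq d$. The \emph{shortened code} $\cC_X$ consists of the codewords with support in $X$; we also regard it as a code of length $|X|$. It is defined by $n-|X|<k$ independent conditions, and its nonzero words have weight at least $d$. Hence
\begin{equation}\label{eq:short}
\cC_X\ \text{is an MDS code of dimension $|X|-d+1$ and minimum distance $d$.}
\end{equation}
In particular, every $d$-subset of $[n]$ is the support of a codeword.

\subsection{Sparse Matrices with Prescribed Column Weights}

For $i\in[k]$, fix a codeword $g_i\in\cC$ with support $[i,i+d-1]$.

\begin{lemma}\label{lem:band}
The words $g_1,\ldots,g_k$ form a basis of $\cC$. For $1\leq s\leq t\leq k$, the words $g_s,\ldots,g_t$ form a basis of $\cC_{[s,t+d-1]}$.
\end{lemma}

\begin{proof}
The $g_i$ are independent because their first nonzero coordinates are distinct. By \eqref{eq:short}, the code $\cC_{[s,t+d-1]}$ has dimension $t-s+1$.
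\end{proof}

We may therefore replace disjoint runs $g_s,\ldots,g_t$ by other bases of the corresponding shortened codes and still have a basis of $\cC$. The next lemma supplies the replacements.

\begin{lemma}\label{lem:weights}
Let $\cD$ be an $[N,m]$ MDS code with $m\geq1$ and minimum distance $d=N-m+1$. Let $x_1,\ldots,x_N$ be integers with
\[
1\leq x_j\leq\min\{j,m\}\quad\text{for all } j,\qquad \sum_{j=1}^N x_j=md.
\]
Then $\cD$ has a sparse generator matrix whose $j$th column has weight $x_j$ for every $j$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ any nonzero codeword will do, so let $m\geq2$. The $j$th smallest of the given integers is at most $\max\{x_1,\ldots,x_j\}\leq\min\{j,m\}$. After permuting the coordinates, we may thus assume that $1=x_1\leq x_2\leq\cdots\leq x_N$.

Put $e_j=\min\{j,m\}-x_j\geq 0$, and let
\[
T=\{j: e_j=0\},\qquad U=\{1\}\cup\{j: x_j\geq2\}.
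\]
Then $1\in T\subseteq U$. Since $N-d=m-1$, we have
\[
\sum_{j=1}^N(m-x_j)=m(m-1),\qquad \sum_{j=1}^N e_j=m(m-1)-\binom m2=\binom m2 .
\]
By the first equation, at most $m$ of the $x_j$ equal $1$, so $|U|\geq N-m+1=d$. Next, $e_1=0$ and $e_{j+1}\leq e_j+1$, so the $i$th positive term of $e_1,\ldots,e_N$ is at most $i$. By the second equation, there are at least $m-1$ positive terms, so $|T|\leq d$. Hence we can choose a set $R$ of size $d$ with $T\subseteq R\subseteq U$.

For $j\in[2,N]$, let $y_j=x_j-1$ if $j\in R$, and $y_j=x_j$ otherwise. These numbers sum to $(m-1)d$. They satisfy $y_j\geq1$ because $R\subseteq U$, and $y_j\leq\min\{j-1,m-1\}$ because $T\subseteq R$. By \eqref{eq:short} and induction, $\cD_{[2,N]}$ has a sparse generator matrix with column weights $y_2,\ldots,y_N$. Add a codeword with support $R$ as a new row. It is the only row that is nonzero in coordinate $1$, so we obtain a basis of $\cD$ with the required column weights.
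\end{proof}

Reversing the order of the coordinates shows that the bound $\min\{j,m\}$ may be replaced by $\min\{N+1-j,m\}$.

\section{Construction of Sparse and Balanced Generator Matrices}\label{sec:con}

Throughout this section, $\cC$ is an $[n,k]$ MDS code with $k\geq3$, and
\[
d=n-k+1,\qquad k=2m+\eps\quad\text{with }\eps\in\{0,1\}.
\]
In this notation, our goal reads as follows.

\begin{theorem*}[Theorem~\ref{thm:main}]
If $n\leq 4m+\eps$, then $\cC$ has an SBGM.
\end{theorem*}

\subsection{Two Boundary Cases}\label{sec:boundary}

If $d\leq2$, the matrix with rows $g_1,\ldots,g_k$ is already an SBGM, since every column has weight $1$ or $2$.

If $n=4m+1$, then $k=d=2m+1$. The runs $g_1,\ldots,g_m$ and $g_{m+1},\ldots,g_k$ span $\cC_{[3m]}$ and $\cC_{[m+1,n]}$. Prescribe column weights for these two codes as follows:
\[
\begin{array}{c|cccc}
 & [1,m] & [m+1,2m] & [2m+1,3m] & [3m+1,4m+1]\\ \hline
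\cC_{[3m]} & m,\ldots,m & m,m-1,\ldots,1 & m,m-1,\ldots,1 & \\
\cC_{[m+1,n]} & & 1,2,\ldots,m & 1,2,\ldots,m & m+1,\ldots,m+1
\end{array}
\]
The two lists sum to $md$ and $(m+1)d$. Lemma~\ref{lem:weights} applies to both, with the first read from right to left. The two resulting bases together form an SBGM, with column weights $m$ and $m+1$.

\subsection{The Case $d\geq3$ and $n\leq4m$}

Here $4m\geq k+2\geq5$, so $k\geq4$. Write $j'=n+1-j$ for the mirror image of a coordinate $j$, and put
\[
N=m+d-1,\qquad Z=[m+\eps+1,N].
\]
The first $m$ of the $g_i$ span $\cC_{[N]}$, and the last $m$ span $\cC_{[N',n]}$. Since $N'=m+\eps+1$, these two codes share exactly the coordinates in $Z$, and $Z$ is its own mirror image. We first choose the column weights of the whole matrix.

\begin{lemma}\label{lem:target}
There are integers $w_1,\ldots,w_n$ with sum $kd$, any two differing by at most one, such that $w_j=w_{j'}$ for all $j$ and
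\begin{itemize}
\item[(a)] $2\leq w_j\leq\min\{d,m+1\}$ for all $j$, and $w_j\leq m$ for $j\leq m$;
\item[(b)] $w_j\geq2+\eps$ for $j\in Z$, and $w_j\equiv\eps\pmod 2$ if $j=j'$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $kd=bn+\nu$ with $0\leq\nu<n$. If $n$ is even, then $k+d=n+1$ is odd, so $kd$ and $\nu$ are even. Give the value $b+1$ to the last $\lfloor\nu/2\rfloor$ positions of $[\lfloor n/2\rfloor]$, to their mirror images, and to the middle position if $\nu$ is odd. Give the value $b$ to all other positions. This list is symmetric and has sum $kd$. If $n$ is odd, then $k\equiv d\pmod 2$, so the middle entry is congruent to $kd\equiv\eps\pmod2$.

From $n=k+d-1$ and $n\leq 4m$ we get
\begin{align}
kd-2n&=(k-2)(d-2)-2\geq0,\label{eq:low}\\
(m+1)n-kd&=k(k-1)-(k-m-1)n\geq k(k-1)-4m(k-m-1)=2m.\label{eq:up}
\end{align}
Thus $2\leq b\leq m$, and also $b<d$ because $k<n$. If $b=m$, then \eqref{eq:up} says that at least $2m$ entries equal $b$, and these include the first $m$. This proves (a).

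The inequality in (b) is clear unless $\eps=1$ and $b=2$. In that case $k\geq5$, and \eqref{eq:low} gives $\nu\geq3(d-2)-2\geq d-2=|Z|$. The middle entry, if there is one, is odd and so equals $3$. The entries equal to $3$ therefore fill a central interval of length $\nu$, which contains $Z$.
\end{proof}

We now divide these weights between the two halves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:boundary}, we may assume that $d\geq3$ and $n\leq4m$. Take $w_1,\ldots,w_n$ from Lemma~\ref{lem:target}, and put $u_j=N+1-j$ for $j\in[N]$. Define integers $x_1,\ldots,x_N$ as follows.
\begin{itemize}
\item[(1)] For $j\leq m$, let $x_j=w_j$. If $k$ is odd, also let $x_{m+1}=w_{m+1}-1$.
\item[(2)] For each pair $\{j,j'\}\subseteq Z$, write $w_j-\eps=x_j+x_{j'}$ with $1\leq x_j\leq u_j$ and $1\leq x_{j'}\leq u_{j'}$. This is possible because $u_j,u_{j'}\geq1$ and
\[
2\leq w_j-\eps\leq d-\eps=u_j+u_{j'}.
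\]
If $j=j'$, then $w_j-\eps$ is even, and we take $x_j$ to be half of it.
\end{itemize}
We claim that
\begin{equation}\label{eq:box}
1\leq x_j\leq\min\{u_j,m\}\qquad\text{for all }j\in[N].
\end{equation}
In (1) this follows from Lemma~\ref{lem:target}(a), since $u_j\geq d$ for $j\leq m$ and $u_{m+1}=d-1$. In (2) it holds because $x_j\leq w_j-1\leq m$.

Set $x_j=0$ for $j>N$. If $k$ is odd, let $\chi$ be the indicator vector of the support of the middle row $g_{m+1}$, which is $Z\cup\{m+1,(m+1)'\}$. If $k$ is even, let $\chi=0$. Then
\begin{equation}\label{eq:sum}
x_j+x_{j'}+\chi_j=w_j\qquad\text{for all }j\in[n].
\end{equation}
Indeed, this is (1) for $j\leq m+\eps$ and (2) for $j\in Z$, and both sides are unchanged when $j$ is replaced by $j'$. Summing \eqref{eq:sum} over $j$ gives $2\sum_jx_j+\eps d=kd$, so $\sum_jx_j=md$.

By \eqref{eq:box} and Lemma~\ref{lem:weights}, the code $\cC_{[N]}$ has a sparse generator matrix with weight $x_j$ in column $j$. Likewise, $\cC_{[N',n]}$ has one with weight $x_{j'}$ in column $j$. Replace the first $m$ and the last $m$ of $g_1,\ldots,g_k$ by the rows of these two matrices, and keep $g_{m+1}$ if $k$ is odd. By Lemma~\ref{lem:band}, the result is a sparse generator matrix of $\cC$. By \eqref{eq:sum}, its column weights are $w_1,\ldots,w_n$, so it is balanced.
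\end{proof}

\begin{example}
Let $n=10$ and $k=7$, so that $d=4$, $m=3$, $N=6$ and $Z=\{5,6\}$. Then $w=(2,3,3,3,3,3,3,3,3,2)$ and $x=(2,3,3,2,1,1)$. Every $[10,7]$ MDS code has an SBGM of the following shape, where $*$ marks a nonzero entry:
\[
\left(\begin{array}{cccc|cc|cccc}
{*}&*&*&*&0&0&0&0&0&0\\
{*}&*&*&0&*&0&0&0&0&0\\
0&*&*&*&0&*&0&0&0&0\\ \hline
0&0&0&*&*&*&*&0&0&0\\ \hline
0&0&0&0&*&0&*&*&*&0\\
0&0&0&0&0&*&0&*&*&*\\
0&0&0&0&0&0&*&*&*&*
\end{array}\right).
\]
\end{example}

\begin{remark}
Theorem~\ref{thm:main} does not extend to $(n,k)=(6,3)$. The columns of a generator matrix of the $[6,3]_4$ hexacode form a hyperoval in the projective plane over $\bbF_4$, so every line contains zero or two of these six points. The rows of an SBGM would be three lines that partition the six points into pairs. Two of these lines meet in a point $P$ off the hyperoval. The line joining $P$ to the fifth point must contain the sixth. The three lines are then concurrent, so the rows are dependent, a contradiction.
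\end{remark}

\subsection{The Complexity of the Construction}

The supports chosen above depend only on $n$ and $k$, and not on the code or the field. Each step of the induction in Lemma~\ref{lem:weights} sorts at most $n$ integers and produces one support, so the whole pattern takes $O(kn\log n)$ integer operations. For a Reed--Solomon code with evaluation points $a_1,\ldots,a_n$, the row with support $R$ is the evaluation vector of the polynomial $\prod_{j\notin R}(z-a_j)$.

\section{Conclusion}\label{sec:end}

We have reproved the theorem of Chen and Zhang for both parities of $k$, using only shortening and one induction on column weights. The argument applies to every MDS code in their range of parameters. It does not address $n>2k$, or $n=2k$ with $k$ odd. The hexacode shows that a statement about all MDS codes must allow at least one exception there, and it would be interesting to know whether there are others.

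\end{document}
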